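# Grand Unification in the $SO(10)$ Model with an Arbitrary Higgs Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling unification in $SO(10)$ is usually examined for one breaking chain and one Higgs sector at a time. We treat all of them together. The new ingredient is an inequality valid for any simple gauge group: three gauge bosons whose long roots add up to zero have masses that form a triangle, up to a factor fixed by the highest weights of the Higgs fields. This factor equals one in every asymptotically free $SO(10)$ theory.

We find that unification then bounds the splitting of the two mediators of proton decay, their mass $M_X$, and the masses of $W_R$ and $Z'$. Scalar thresholds enter through two scales, which only light colored scalars can raise. In the asymptotically free case with the heavy scalars at $M_X$, the mediators are degenerate within about $3.5\%$ and $M_X\lesssim6\times10^{16}$ GeV. The proton decay limit then gives $10^{10}\ \text{GeV}\lesssim M_{W_R}\lesssim5\times10^{12}$ GeV.

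## A. Introduction

The three gauge couplings of the Standard Model (SM) approach each other at high energies [1], but they fail to meet in one point. In the $SO(10)$ theory [2] this can be repaired without supersymmetry, because the symmetry may break in stages. Özer and Fritzsch [3] demonstrated this for the chain

$$SO(10)\to SU(4)\times SU(2)_L\times SU(2)_R\to SU(3)\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}\to \text{SM}.$$

Working at one loop and without scalars, they obtained a unification scale of $10^{16-17}$ GeV and a right-handed scale of $10^{10-11}$ GeV.

More accurate and more extensive analyses exist. Two-loop surveys cover the chains with two intermediate scales [4] and 31 chains with up to four [5]. Scalar thresholds can shift such results considerably [6]. They have been sampled at random for chains with at most one intermediate scale [7] and studied for direct breaking [8]. Complete spectra have been used in particular models [9,10], where light colored scalars were found to raise the $B-L$ scale [9].

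All these works choose the Higgs fields beforehand. The surveys also choose a chain and give a common mass to the gauge bosons of each step. A general vacuum has five different heavy gauge boson masses and need not resemble any chain. Unification supplies only two conditions on these masses.

We shall derive the missing constraints from group theory and combine them with the unification conditions. We assume three families in the $\mathbf{16}$, no supersymmetry, a minimal gauge kinetic term, a vacuum that preserves exactly the SM gauge algebra, and one light Higgs doublet. The Higgs representations, the potential and the ordering of the vacuum expectation values (vevs) are arbitrary.

## B. $SO(10)$ gauge boson masses

Consider first any compact simple gauge group. Collect all vevs into one real, canonically normalized vector $v$. Each root $\alpha$ has an $SU(2)$ subgroup with generators $T^\alpha_{1,2,3}$. The mean diagonal entry of the tree-level mass matrix for its two off-diagonal gauge fields is

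$$M_\alpha^2=\frac{g^2}{2}\left(\|T_1^\alpha v\|^2+\|T_2^\alpha v\|^2\right).\tag{1}$$

Let the *level* $k$ be the largest eigenvalue of $2T_3^\alpha$, for a long root $\alpha$, on the Higgs multiplets that have a vev. In $SO(10)$ a multiplet with highest weight $(\lambda_1,\dots,\lambda_5)$ has level $\lambda_1+\lambda_2$. We define

$$\kappa=\max\left\{1,\ \tfrac12\sqrt{(k-1)(k+2)}\right\},\tag{2}$$

so that $\kappa=1$ for $k\le2$.

**Triangle inequality.** *If $\alpha,\beta,\gamma$ are long roots with $\alpha+\beta+\gamma=0$, then for every $v$*

$$|M_\alpha-M_\beta|\le\kappa\,M_\gamma.\tag{3}$$

To prove this, note that the three roots span an $SU(3)$ subalgebra. Its generators corresponding to the antisymmetric Gell-Mann matrices are $2T_2^\alpha$, $2T_2^\beta$ and $2T_2^\gamma$. Up to signs they are the angular momenta $J_1,J_2,J_3$ of an $SO(3)$ under which the triplet has spin one. Hence only integer spins occur. Each $J_i$ is conjugate to $2T_3^\alpha$, so no spin exceeds $k$.

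Appendix A shows that for such spins

$$\|J_1v\|\le\|J_2v\|+\kappa\,\|J_3v\|\qquad\text{for all }v.\tag{4}$$

Apply (4) to $tv$, with $t$ in the maximal torus, and take the root mean square over $t$. The three norms become $2M_\alpha/g$, $2M_\beta/g$ and $2M_\gamma/g$, and Minkowski's inequality preserves (4). Exchanging $\alpha$ and $\beta$ completes the proof.

For adjoint Higgs fields, (3) is the familiar consequence of $M_\alpha\propto|\alpha\cdot v|$. We have not found it stated for general representations. The allowed second moments of angular momentum have been studied in [11], where we have not seen the bound (4).

We now specialize to $SO(10)$. Its heavy gauge bosons are listed in Table I. The fields $X$ and $X'$ mediate proton decay and are called $Y$ and $A$ in [3]. The field $C$ is the lepto-quark of $SU(4)$.

| Field | SM multiplet | Roots ($\pm$) | Mass | $\mathcal A$ | $\mathcal B$ |
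|---|---|---|---|---|---|
| $X$ | $(3,2,-5/6)$ | $e_a-e_r$ | $M_X$ | $18$ | $1$ |
| $X'$ | $(3,2,1/6)$ | $e_a+e_r$ | $M_{X'}$ | $-6$ | $1$ |
| $C$ | $(3,1,2/3)$ | $e_a+e_b$ | $M_C$ | $0$ | $-1$ |
| $W_R$ | $(1,1,1)$ | $e_4+e_5$ | $M_R$ | $6$ | $0$ |
| $Z'$ | $(1,1,0)$ | none | $M_{Z'}$ | $0$ | $0$ |

*Table I. The heavy gauge bosons, with $a,b\in\{1,2,3\}$ and $r\in\{4,5\}$. The weights $\mathcal A,\mathcal B$ are defined in eq. (8).*

These five multiplets are irreducible and inequivalent as real representations of the SM group. By Schur's lemma the entries (1) are therefore the mass eigenvalues. The root relations

$$(e_1-e_4)+(e_4+e_5)=e_1+e_5,\qquad (e_1-e_4)+(e_2+e_4)=e_1+e_2$$

give two triangles, $(X,X',W_R)$ and $(X,X',C)$. We have

$$\begin{aligned}|M_X-M_{X'}|&\le\kappa\min(M_C,M_R),\\ \max(M_C,M_R)&\le\min(M_X+\kappa M_{X'},\ M_{X'}+\kappa M_X).\end{aligned}\tag{5}$$

The $Z'$ is bounded as well. A SM singlet has only weights $(m,m,m,m,m)$, and $M_{Z'}^2=\frac52g^2\langle m^2\rangle$, where the bracket is the expectation value in $v$. For a root $e_i+e_j$ we have $T_3=m$ and isospin $I$ with $|m|\le I\le k/2$. Then $I(I+1)-m^2\ge|m|\ge2m^2/k$, and (1) yields

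$$M_{Z'}^2\le\tfrac52\,k\,\min(M_{X'}^2,M_C^2,M_R^2).\tag{6}$$

Some dependence on $k$ is unavoidable. The mass matrix is proportional to the metric induced on the gauge orbit of $v$. By Moore's theorem [12], every invariant metric on a compact homogeneous space is induced by an equivariant embedding into a Euclidean space. Unrestricted representations can thus produce any five positive masses.

The case $k\le2$ comprises the $\mathbf{10},\mathbf{16},\mathbf{45},\mathbf{54},\mathbf{120},\mathbf{126},\mathbf{144},\mathbf{210}$ and their conjugates. It includes every theory with an asymptotically free gauge coupling. Indeed, the one-loop coefficient is $-88/3+4+S/6$, where $S$ is the total index of the real scalars and $S(\mathbf{10})=1$. It is negative only for $S<152$. The only further representations with so small an index are the $\mathbf{210}'$ and $\mathbf{320}$ [13]. As tensors of rank three they have no weight $(m,m,m,m,m)$, and so acquire no vev.

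For $k\le2$ the attainable spectra can be listed completely. Different Higgs multiplets add in the squared masses, so the spectra are exactly the sums of rows of Table II, with repetitions allowed.

| Higgs | $M_X^2$ | $M_{X'}^2$ | $M_C^2$ | $M_R^2$ | $M_{Z'}^2$ |
|---|---|---|---|---|---|
| $\mathbf{54}$ | $s^2$ | $s^2$ | $0$ | $0$ | $0$ |
| $\mathbf{45}$ | $(a-b)^2$ | $(a+b)^2$ | $4a^2$ | $4b^2$ | $0$ |
| $\mathbf{210}$ | $2(a-\omega)^2+(p-\omega)^2$ | $2(a+\omega)^2+(p+\omega)^2$ | $4a^2+8\omega^2$ | $12\omega^2$ | $0$ |
| $\mathbf{16}$ | $0$ | $\sigma^2$ | $\sigma^2$ | $\sigma^2$ | $5\sigma^2/2$ |
| $\mathbf{126}$ | $0$ | $\sigma^2$ | $\sigma^2$ | $\sigma^2$ | $5\sigma^2$ |
| $\mathbf{144}$ | $5\sigma^2/3$ | $\sigma^2$ | $\sigma^2$ | $\sigma^2$ | $5\sigma^2/2$ |

*Table II. Contributions of all representations of level $k\le2$ that contain SM singlets. The parameters are real rescaled vevs, independent for each multiplet.*

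Such mass formulas are known from individual models [14], and Appendix B recalls their derivation. They check (5) independently. The $\mathbf{45}$ saturates (5), and the $\mathbf{126}$ saturates (6).

## C. Renormalization of the $\alpha$'s for a general vacuum

Let $S_i$ be the index of a real multiplet under the $i$-th SM factor, with hypercharge in the unified normalization. One-loop matching [15] and two-loop running give the $\overline{\rm MS}$ couplings at a low scale $\mu_0$:

$$\frac1{\alpha_i(\mu_0)}=c-\frac1{12\pi}\left[\sum_VS_i(V)\Big(1-21\ln\frac{M_V}{\mu_0}\Big)+\sum_\phi S_i(\phi)\ln\frac{M_\phi}{\mu_0}\right]+\frac1{8\pi^2}\int_{\mu_0}^{\Lambda}\beta_i\,d\ln\mu .\tag{7}$$

Here $V$ runs over Table I and $\phi$ over the heavy physical scalars. The constant $c$ contains the unified coupling and is independent of $i$. The scale $\Lambda$ lies above all masses, and $\beta_i=\sum_jb_{ij}\alpha_j$ is the two-loop term of the effective theory valid at $\mu$. At one loop each threshold adds its own logarithm, so the bracket does not depend on the order of the thresholds.

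We eliminate $c$ by forming $5\alpha_1^{-1}+3\alpha_2^{-1}-8\alpha_3^{-1}$ and $\alpha_2^{-1}-\alpha_3^{-1}$. The first combination is the one used in [1,3]. Reading such combinations as constraints on products of masses is known from $SU(5)$ [16]. A multiplet of real dimension $d$, hypercharge $Y$, and weak and color Casimirs $C_2$, $C_3$ enters with the weights

$$\mathcal A=5S_1+3S_2-8S_3=d\,(3Y^2+C_2-C_3),\qquad \mathcal B=S_2-S_3=d\left(\frac{C_2}3-\frac{C_3}8\right).\tag{8}$$

Both weights sum to zero over any $SO(10)$ multiplet. The Goldstone bosons carry $(18,1)$ and the light doublet carries $(6,1)$. For every Higgs sector we therefore have

$$\sum_\phi\mathcal A(\phi)=-24,\qquad\sum_\phi\mathcal B(\phi)=-2.\tag{9}$$

We define two reference scales from the running in the SM alone:

$$12\pi\,(5\alpha_1^{-1}+3\alpha_2^{-1}-8\alpha_3^{-1})\big|_{K_0}=-18,\qquad 12\pi\,(\alpha_2^{-1}-\alpha_3^{-1})\big|_{L_0}=-1.\tag{10}$$

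At one loop the left-hand sides decrease by $402$ and $23$ per unit of $\ln\mu$. Subtract these evolutions from (7), and use (9) together with $402=3\cdot126+24$ and $23=21+2$. The two unification conditions become

$$\frac{M_X^3M_R}{M_{X'}}=K^3,\qquad\frac{M_XM_{X'}}{M_C}=L,\tag{11}$$

where

$$K^3=K_0^3\,e^{-\delta_{\mathcal A}/126}\prod_\phi\Big(\frac{M_\phi}{K_0}\Big)^{\mathcal A(\phi)/126},\qquad L=L_0\,e^{-\delta_{\mathcal B}/21}\prod_\phi\Big(\frac{M_\phi}{L_0}\Big)^{\mathcal B(\phi)/21}.\tag{12}$$

The two-loop remainder is

$$\delta_{\mathcal A}=\frac3{2\pi}\left[\int_{\mu_0}^\Lambda\beta_{\mathcal A}\,d\ln\mu-\int_{\mu_0}^{K_0}\beta^{\rm SM}_{\mathcal A}\,d\ln\mu\right],\qquad\beta_{\mathcal A}=5\beta_1+3\beta_2-8\beta_3.$$

The remainder $\delta_{\mathcal B}$ is defined likewise, with $\beta_2-\beta_3$ and $L_0$.

Eqs. (11) reproduce known one-loop results.

- In the mass table of [3], $M_G^2M_R$ and $M_G^2/M_C$ stay constant at fixed $\alpha_s$.
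- The left-right model without parity in [7] has physical scalars of total weight $\mathcal A=42$ at its intermediate scale $M_I$. With its inputs and tree-level matching, $K_0=6.63\times10^{14}$ GeV. At its $M_I=6.59\times10^9$ GeV and $M_X=1.39\times10^{16}$ GeV, eq. (12) gives $K^3=1.27\times10^{42}$ GeV$^3$. This equals $M_X^2M_I$.

For our numbers we take $\alpha_i^{-1}=(58.73,\,29.95,\,9.23)$ at $\mu_0=173.3$ GeV [17]. With the SM two-loop coefficients [18] and $t=\ln(\mu/\mu_0)$, eqs. (10) read

$$\begin{aligned}309.66-10.663\,t-\frac{13.8\,I_1-5I_2+288\,I_3}{8\pi^2}&=-0.477,\\ 20.72-0.6101\,t-\frac{-0.2\,I_1+\frac43I_2+38\,I_3}{8\pi^2}&=-0.027.\end{aligned}$$

Here $I_j=\int\alpha_j\,dt=(2\pi/b_j)\ln[\alpha_j(t)/\alpha_j(0)]$ is evaluated at one loop, with $b_j=(41/10,-19/6,-7)$. The first equation is solved by $t=28.62$, where $I_j=(0.586,0.780,1.341)$. The second is solved by $t=32.85$, where $I_j=(0.696,0.873,1.438)$. Thus

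$$K_0=4.66\times10^{14}\ \text{GeV},\qquad L_0=3.20\times10^{16}\ \text{GeV}.\tag{13}$$

A change of $0.07$ in $\alpha_3^{-1}$ moves $K_0$ by $5\%$ and $L_0$ by $11\%$. The omitted top Yukawa term matters at about $1\%$.

The breaking chain enters only through $\delta_{\mathcal A}$ and $\delta_{\mathcal B}$. The gauge and fermion contributions to $\beta_{\mathcal A}$ and $\beta_{\mathcal B}$ are as follows.

| Effective theory | $\beta_{\mathcal A}$ | $\beta_{\mathcal B}$ |
|---|---|---|
| SM | $288\alpha_3-16\alpha_2+12\alpha_1$ | $38\alpha_3-\frac56\alpha_2-\frac12\alpha_1$ |
| left-right | $288\alpha_3-16(\alpha_L+\alpha_R)+12\alpha_{B-L}$ | $38\alpha_3-\frac56\alpha_L-\frac92\alpha_R+\alpha_{B-L}$ |
| Pati-Salam | $608\alpha_4-16(\alpha_L+\alpha_R)$ | $\frac{304}3\alpha_4-\frac56\alpha_L-\frac92\alpha_R$ |

A left-right stage is thus almost indistinguishable from the SM at this order. With $\alpha\approx1/43$, each $e$-fold of Pati-Salam running, or between $M_X$ and the reference scale, changes $K^3$ or $L$ by about $2$–$5\%$. We estimate that two-loop scalar terms change the exponents in (12) by up to about $15\%$.

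The numerical values below use (13) and $\delta_{\mathcal A}=\delta_{\mathcal B}=0$. The inequalities in terms of $K$ and $L$ are exact at one loop. At two loops, (11) contains each running mass at its own scale, whereas (5) refers to a common scale. For widely separated masses this multiplies $\kappa$ by $1+O(\alpha\ln(M_X/M_R))$, which only rescales the bound on the small difference $M_X-M_{X'}$.

## D. Mass Scales in $SO(10)$

We now combine (5) with (11). Let

$$\rho=\frac{M_X}{M_{X'}},\qquad\varepsilon=\Big(\frac KL\Big)^{3/4},\qquad\eta=1+\kappa+\kappa\varepsilon.$$

**Bounds on the mass scales.** *For every Higgs sector and every vacuum, unification implies*

$$M_X^2M_R=\frac{K^3}\rho,\qquad\frac{M_X^2}{M_C}=\rho L,\qquad\min(M_C,M_R)\le\varepsilon M_{X'},\tag{14}$$

$$|\rho-1|\le\kappa\,\min\Big(\varepsilon,\ \frac{K^3}{M_X^3}\Big),\tag{15}$$

$$\eta^{-1/3}K\le M_X\le\eta L,\qquad\min(M_X,M_{X'})\le(1+\kappa)L,\tag{16}$$

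$$\frac{K^3}{(1+\kappa\varepsilon)\,\eta^2L^2}\le M_R\le\frac{K^3M_X}{M_X^3-\kappa K^3}.\tag{17}$$

*The upper bound in (17) requires $M_X^3>\kappa K^3$.*

The derivation starts by rewriting (11) as

$$\frac{M_R}{M_{X'}}=\frac{K^3}{M_X^3},\qquad\frac{M_C}{M_{X'}}=\frac{M_X}L.\tag{18}$$

The geometric mean of these two ratios, with weights $1/4$ and $3/4$, equals $\varepsilon$. The smaller ratio cannot exceed this mean, which completes (14).

By the first line of (5), $|\rho-1|$ is at most $\kappa$ times either ratio. This gives (15).

By the second line of (5), both ratios are at most $\rho+\kappa\le\eta$, which is the first part of (16). The second part follows from $M_XM_{X'}=LM_C\le(1+\kappa)L\max(M_X,M_{X'})$.

The lower bound in (17) results from inserting (15) and (16) into (14). The upper bound follows from $M_X^3M_R=K^3M_{X'}\le K^3(M_X+\kappa M_R)$.

From now on we take $k\le2$, so that $\kappa=1$. In this case the interval (16) cannot be narrowed by more than a relative $O(\varepsilon)$ at given $K$ and $L$. To see this, take a $\mathbf{54}$, one $\mathbf{45}$ with $b=0$, another with $a=0$, and a $\mathbf{16}$. Choose any $M_X$ with

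$$(M_X/L)^2+(K/M_X)^6<4.$$

Put $M_{X'}^2=M_X^2+\sigma^2$ and determine $M_C$ and $M_R$ from (18). Table II reproduces these masses for

$$4a^2=M_C^2-\sigma^2,\qquad4b^2=M_R^2-\sigma^2,\qquad s^2=M_X^2-a^2-b^2,$$

and all three are positive for small $\sigma$. This shows that the vevs exist. We do not claim that a particular renormalizable potential selects them.

It remains to bound $K$ and $L$. Let $M$ be the larger of $M_X$ and the highest scalar mass. Let $m_c$ be the lowest mass of a colored scalar, and put $r=M/m_c$. Denote by $N_{\mathcal A}$ the sum of $|\mathcal A|$ over the SM multiplets with $\mathcal A<0$ in the whole Higgs sector, and define $N_{\mathcal B}$ likewise.

By (8), a negative weight requires color. The Goldstone bosons remove $6$ from $N_{\mathcal A}$ and $1$ from $N_{\mathcal B}$. In (12), replace $M_\phi$ by $M$ where the weight is positive and by $m_c$ where it is negative. With (9) we obtain

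$$K^3\le K_0^3\Big(\frac{K_0}M\Big)^{4/21}r^{(N_{\mathcal A}-6)/126},\qquad L\le L_0\Big(\frac{L_0}M\Big)^{2/21}r^{(N_{\mathcal B}-1)/21}.\tag{19}$$

These bounds hold however light the colorless scalars are. Each is optimal if the scalar masses are regarded as independent. Appendix B gives $N_{\mathcal A}$ and $N_{\mathcal B}$ for all representations with $k\le2$.

Write $n_{\mathcal A}=(N_{\mathcal A}-6)/126$ and $n_{\mathcal B}=(N_{\mathcal B}-1)/23$. Eqs. (16) and (19) bound the mass of the lighter mediator of proton decay:

$$\min(M_X,M_{X'})\le2^{21/23}L_0\,r^{n_{\mathcal B}}=6.0\times10^{16}\ \text{GeV}\times r^{n_{\mathcal B}}.\tag{20}$$

For the experimental limit we use $\tau(p\to e^+\pi^0)>2.4\times10^{34}$ years [19] and the lifetime formula of [7] with $\alpha_G=1/45$. Barring flavor cancellations, this gives the working value $M_X\ge3.6\times10^{15}$ GeV. Then

$$x\equiv\frac{K^3}{M_X^3}\le1.47\times10^{-3}\,r^{n_{\mathcal A}}\left(\frac{3.6\times10^{15}\ \text{GeV}}{M_X}\right)^{67/21},\tag{21}$$

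and for $x<1$ eqs. (6), (15) and (17) yield

$$|\rho-1|\le x,\qquad M_R\le\frac{5.3\times10^{12}\ \text{GeV}}{1-x}\;r^{n_{\mathcal A}},\qquad M_{Z'}\le\sqrt5\,M_R.\tag{22}$$

This also shows what it costs to remove the low right-handed scale. If $M_R\ge M_X$, then (5) and (18) give $x\ge M_R/(M_X+M_R)\ge1/2$. By (21) this requires $r^{n_{\mathcal A}}\ge340$. Table III evaluates the condition for the usual Higgs sectors.

| Higgs sector | $n_{\mathcal A}$ | $n_{\mathcal B}$ | $M_R\ge M_X$ requires $r\ge$ |
|---|---|---|---|
| $\mathbf{10}+\mathbf{16}+\mathbf{45}$ | $1/3$ | $6/23$ | $3.9\times10^7$ |
| $\mathbf{10}+\mathbf{16}+\mathbf{45}+\mathbf{54}$ | $16/21$ | $14/23$ | $2.1\times10^3$ |
| $\mathbf{10}_{\mathbb C}+\mathbf{45}+\mathbf{126}$ | $43/21$ | $33/23$ | $17$ |
| $\mathbf{10}_{\mathbb C}+\mathbf{54}+\mathbf{126}$ | $47/21$ | $37/23$ | $13$ |
| $\mathbf{10}_{\mathbb C}+\mathbf{126}+\mathbf{210}$ | $65/21$ | $53/23$ | $6.5$ |

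*Table III. Worst-case exponents and the necessary spread of colored scalar masses, for any vacuum and any potential.*

Finally, consider the reference case in which all heavy scalars lie at $M_X$. It is the counterpart of the approximation made in [3]. The Higgs sector then drops out of (12) entirely, and $\varepsilon=0.034\,(M_X/L_0)^{1/42}$. Eqs. (14)–(17) give

$$|\rho-1|\lesssim0.035,\qquad3.7\times10^{14}\ \text{GeV}\lesssim M_X\lesssim6.1\times10^{16}\ \text{GeV},\qquad M_R\gtrsim1\times10^{10}\ \text{GeV}.\tag{23}$$

Adding the proton decay limit, we find

$$|\rho-1|\lesssim1.5\times10^{-3},\qquad M_R\lesssim5.3\times10^{12}\ \text{GeV},\qquad\frac{M_R}{M_C}=\frac{K^3L}{M_X^4}\lesssim0.02.\tag{24}$$

## E. Results and Discussion

We have obtained bounds on the unification and intermediate scales of $SO(10)$ that hold for every Higgs sector and every vacuum, including vacua that follow no breaking chain. They rest on the triangle inequality (3), which reduces the five gauge boson masses to essentially one free scale, together with a $Z'$ mass bounded from above. The inequality applies to other groups too. For instance, it holds with $\kappa=1$ in $E_6$ for the $\mathbf{27}$, $\mathbf{78}$, $\mathbf{351}$, $\mathbf{351}'$ and $\mathbf{650}$.

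Several assumptions of earlier work now become consequences. Whenever $\kappa\varepsilon\ll1$, an intermediate scale must exist by (14), and the two mediators of proton decay are nearly degenerate by (15). The latter excludes an intermediate $SU(5)$, ordinary or flipped. In the reference case, proton decay also forces the ordering $M_R<M_C$ that was assumed in [3].

The sensitivity to scalar thresholds [6] remains, but its worst case is now known in closed form and no sampling is needed. Eq. (19) shows why the light scalars that raise the $B-L$ scale in [9] had to be colored. The bounds are strong for small Higgs sectors and weaken quickly for large ones. Planck-suppressed corrections to the gauge kinetic term are not included.

At a fixed scalar spectrum and unified coupling, $\tau_p\propto M_X^4$ and (14) give $\tau_p\propto M_R^{-2}$ along the whole family of solutions. A tenfold improvement of the proton decay limit would therefore lower the upper bounds on the $W_R$ and $Z'$ masses by about a factor of three, whichever way $SO(10)$ is broken.

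## Appendix A

We prove (4) for any unitary representation of $SO(3)$ with spins $j\le k$.

*Reduction.* Decompose $v$ into irreducible components. Decompose each of these into joint eigenvectors of the commuting rotations $e^{i\pi J_l}$. Every $J_l$ commutes or anticommutes with each of these rotations, so the pieces remain orthogonal after $J_l$ is applied. By Minkowski's inequality it suffices to treat one piece.

We may therefore take $v=\sum_m v_m|j,m\rangle$ with $j\ge1$, with all $m$ of the same parity, and with $v_{-m}=\pm v_m$ for a fixed sign. Put $N=j(j+1)$ and $c_m=\sqrt{N-m(m+1)}$. Note that $c_1/2=\frac12\sqrt{(j-1)(j+2)}\le\kappa$. We have

$$(J_1v)_m=\tfrac12(c_{m-1}v_{m-1}+c_mv_{m+1}),\qquad i(J_2v)_m=\tfrac12(c_{m-1}v_{m-1}-c_mv_{m+1}).$$

For $m\ne0$ with sign $s$, it follows that $(J_1v)_m=s\,i(J_2v)_m+c_{|m|}v_{m+s}$. Hence

$$\|J_1v\|^2\le|(J_1v)_0|^2+(u+q)^2,\qquad u=\|J_2v\|,\qquad q^2=\sum_{|m|\ge2}c_{|m|-1}^2|v_m|^2.\tag{A1}$$

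*First case: $(J_1v)_0=0$.* Since $c_{|m|-1}\le c_1$ and $|m|\ge2$ in the sum, we have $q\le\frac12c_1\|J_3v\|$. Then (A1) gives (4).

*Second case: $(J_1v)_0\ne0$.* Here the $m$ are odd, $v_{-m}=v_m$, and $|(J_1v)_0|^2=N|v_1|^2$. The three norms $\|J_lv\|$ are proportional to $(1,0,1)$ for $j=1$ and to $(2,1,1)$ for $j=2$. In both cases (4) holds.

For $j\ge3$ put $p=c_1|v_1|/\sqrt2$ and $z=\sqrt{p^2+9q^2/4}$. We need three estimates.

- Only $|m|\ge3$ contributes to $q$, so $\frac12c_1\|J_3v\|\ge z$.
- Since $N\ge12$, we have $N|v_1|^2=2Np^2/(N-2)\le12p^2/5$.
- The components $m=\pm2$ of $J_2v$ give $u\ge|c_1v_1-c_2v_3|/\sqrt2$. Together with $q^2\ge2c_2^2|v_3|^2$, this gives $u\ge p-q/2$.

By (A1) and the first two estimates, it suffices to show that

$$D=(u+z)^2-(u+q)^2-\tfrac{12}5p^2=\tfrac54q^2+2u(z-q)-\tfrac75p^2\ \ge\ 0.$$

For $q\ge2p$ this is immediate, since $z\ge q$. For $q<2p$, the Cauchy–Schwarz inequality gives $z\ge\frac45p+\frac9{10}q$. With the third estimate we obtain

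$$D\ge\tfrac54q^2+(2p-q)\Big(\tfrac45p-\tfrac1{10}q\Big)-\tfrac75p^2=\tfrac15p^2-pq+\tfrac{27}{20}q^2.$$

The discriminant of the last form is $1-27/25<0$, so $D\ge0$. This proves (4).

*Optimality.* For $j=k\ge2$ take $v=|j,0\rangle+\xi\,(|j,2\rangle+|j,-2\rangle)$ with $\xi>0$. Then $\|J_1v\|^2-\|J_2v\|^2=2\xi c_0c_1$ and $\|J_3v\|=2\sqrt2\,\xi$. As $\xi\to0$ we have $\|J_1v\|+\|J_2v\|\to\sqrt2\,c_0$, so that

$$\frac{\|J_1v\|-\|J_2v\|}{\|J_3v\|}\to\frac{c_1}2=\kappa.$$

For $k=1$ the second case above gives equality. The constant in (4) is thus the best possible for every $k$.

## Appendix B

We use the following $SU(5)$ decompositions [13], written without distinguishing conjugates:

$$\begin{aligned}
\mathbf{10}&=2\cdot5,&\mathbf{16}&=1+5+10,\\
\mathbf{45}&=1+2\cdot10+24,&\mathbf{54}&=2\cdot15+24,\\
\mathbf{120}&=2\cdot(5+10+45),&\mathbf{126}&=1+5+10+15+45+50,\\
\mathbf{144}&=2\cdot5+10+15+24+40+45,&\mathbf{210}&=1+2\cdot(5+10+40)+24+75.
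\end{aligned}$$

Among these $SU(5)$ multiplets, only the $1$, $24$ and $75$ contain a SM singlet, and each contains one. Table II therefore lists all singlets. Its rows follow from (1).

- For the $\mathbf{45}$ with skew eigenvalues $(a,a,a,b,b)$, the mass of the root $e_i\pm e_j$ is the absolute value of the sum or difference of two eigenvalues.
- The vev of the $\mathbf{54}$ preserves $SO(6)\times SO(4)$, under which $X$ and $X'$ form one multiplet.
- For the $\mathbf{210}$, write the vev as $\sum_{i<l}\varphi_{il}\,\tau_i\wedge\tau_l$, where $\tau_i$ is the area form of the $i$-th plane. The coefficient $\varphi_{il}$ is $a$, $\omega$ or $p$ for two, one or no color indices. Then $M^2_{e_i\pm e_j}\propto\sum_{l\ne i,j}(\varphi_{il}\pm\varphi_{jl})^2$.
- The singlets of the $\mathbf{16}$, $\mathbf{126}$ and $\mathbf{144}$ have $|m|=1/2$, $1$ and $1/2$. Since $k\le2$, they have $I=|m|$ for every root $e_i+e_j$, which gives $|m|/2$ per generator. The twelve $X$ generators share the $SU(5)$ Casimir, which is $0$, $0$ and $5$.

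The multiplets with a negative weight are listed next. Each is written as (color, isospin, $|Y|$), with its weights $[\mathcal A,\mathcal B]$ given at its first occurrence. In this table $d$ is the complex dimension.

| $SU(5)$ | Multiplets with a negative weight | $N_{\mathcal A}$ | $N_{\mathcal B}$ |
|---|---|---|---|
| $5$ | $(3,1,\frac13)[-3,-\frac12]$ | $3$ | $\frac12$ |
| $10$ | $(3,2,\frac16)[-3,\frac12]$, $(3,1,\frac23)[0,-\frac12]$ | $3$ | $\frac12$ |
| $15$ | $(3,2,\frac16)$, $(6,1,\frac23)[-12,-\frac52]$ | $15$ | $\frac52$ |
| $24$ | $(8,1,0)[-24,-3]$ | $24$ | $3$ |
| $40$ | $(3,2,\frac16)$, $(3,1,\frac23)$, $(6,2,\frac16)[-30,-2]$, $(8,1,1)[0,-3]$ | $33$ | $\frac{11}2$ |
| $45$ | $(3,1,\frac13)$, $(3,1,\frac43)[12,-\frac12]$, $(6,1,\frac13)[-18,-\frac52]$, $(8,2,\frac12)[-24,-2]$ | $45$ | $\frac{11}2$ |
| $50$ | $(3,1,\frac13)$, $(6,1,\frac43)[12,-\frac52]$, $(6,3,\frac13)[-18,\frac92]$, $(8,2,\frac12)$ | $45$ | $5$ |
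| $75$ | $2\times(3,1,\frac53)[21,-\frac12]$, $2\times(6,2,\frac56)[-6,-2]$, $(8,1,0)$, $(8,3,0)[-24,7]$ | $60$ | $8$ |

Summing these entries, and doubling for the complex $\mathbf{16}$, $\mathbf{126}$ and $\mathbf{144}$, gives

| | $\mathbf{10}$ | $\mathbf{16}$ | $\mathbf{45}$ | $\mathbf{54}$ | $\mathbf{120}$ | $\mathbf{126}$ | $\mathbf{144}$ | $\mathbf{210}$ |
|---|---|---|---|---|---|---|---|---|
| $N_{\mathcal A}$ | $6$ | $12$ | $30$ | $54$ | $102$ | $222$ | $252$ | $162$ |
| $N_{\mathcal B}$ | $1$ | $2$ | $4$ | $8$ | $13$ | $28$ | $36$ | $24$ |

These numbers add over the Higgs multiplets. A complexified real representation such as $\mathbf{10}_{\mathbb C}$ counts twice.
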